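\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\BOR}{\operatorname{BOR}}
\newcommand{\BAR}{\operatorname{BAR}}
\newcommand{\NOR}{\operatorname{NOR}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\trop}{\mathrm{trop}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\hz}{\widehat{0}}
\newcommand{\ho}{\widehat{1}}

\title[Lifting the periodicity of rowmotion]{Lifting the periodicity of rowmotion:\\ a criterion, obstructions, and two new posets}
\author{Claude}
\date{Autonomous unpublished manuscript}
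\subjclass[2020]{05E18, 06A07, 14E07}
\keywords{birational rowmotion, graded poset, homomesy, Laurent phenomenon, minuscule poset, noncommutative algebra, periodicity, singularity confinement.}

\begin{document}

\begin{abstract}
Rowmotion on a finite poset has finite order, but its birational lift usually does not. The known exceptions have been treated one family at a time. We give a general reason for periodicity to lift. On every graded poset the singularities of birational rowmotion are confined, and are governed by toggling $P$-partitions of height at most two. If the resulting finite set of vectors lies in an open half-space, then the birational order equals the combinatorial order. This handles all minuscule posets at once. It also yields two new periodic posets, with $12$ and $21$ elements, whose order polynomials have product formulas.

In the other direction, we prove necessary conditions valid for all finite posets. A connected poset with periodic birational rowmotion is graded, and after twins are merged, the cover graph between two consecutive ranks has maximum degree at most two. Finally, we show that periodicity in the noncommutative realm forces homomesy of antichain cardinality.
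\end{abstract}

\maketitle

\section{Introduction}

\emph{Rowmotion} is a permutation of the antichains, or equivalently the order ideals, of a finite poset $P$~\cite{BS}. Cameron and Fon-Der-Flaass wrote it as a product of toggles~\cite{CF}. Einstein and Propp used this description to lift it to a piecewise-linear map and then to a birational map, \emph{BOR-motion}~\cite{EP}. Joseph and Roby constructed the antichain version, \emph{BAR-motion}. Following Grinberg, they also extended both maps to skew fields, as \emph{NOR-motion} and \emph{NAR-motion}~\cite{JR}. They proved that the two versions are conjugate in each realm, so all statements below about orders apply to both.

Birational rowmotion has finite order only rarely. Grinberg and Roby proved periodicity for rectangles, several triangles, and skeletal posets~\cite{GR1,GR2}. Okada completed the minuscule posets case by case~\cite{Ok}, and Johnson and Liu treated trapezoids~\cite{JL}. The noncommutative statement for rectangles is proved in~\cite{GR3}. In the piecewise-linear realm there are uniform representation-theoretic proofs for minuscule posets~\cite{GPT,Ru}. In all of these cases the lifted map has the order of the combinatorial one. Joseph and Roby single out the reason for such liftings as an open problem. Hopkins asks for a uniform birational proof in the minuscule case~\cite{Ho1}, and for further examples of posets with good dynamics and product formulas~\cite{Ho2}.

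We approach these questions by following the zeros and poles of the labels on an arbitrary poset. The main results are as follows.
\begin{enumerate}
\item \emph{A lifting theorem.} To each graded poset we attach a finite set $\Sigma(P)\subset\zz^P$, computed by toggling. If $\Sigma(P)$ lies in an open half-space, then BOR-motion has the same order as combinatorial rowmotion (Theorem~\ref{thm:lift}). For minuscule posets the hypothesis is a local check.
\item \emph{New periodic posets.} BOR-motion has order $9$ on a $12$-element poset and order $14$ on a $21$-element poset (Theorem~\ref{thm:new}). Neither belongs to the families above or to the list in~\cite{Ho2}. Both order polynomials factor into linear terms.
\item \emph{Obstructions.} If BOR-motion has finite order on a connected poset, then the poset is graded, each element has at most two upper and two lower covers up to twins, and further local conditions hold (Theorem~\ref{thm:obstruct}). In particular, the observation in~\cite{JR} that the known examples are graded reflects a general theorem.
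\item \emph{Periodicity implies homomesy.} If NOR-motion has finite order on a graded poset, even just over the quaternions, then antichain cardinality is homomesic (Theorem~\ref{thm:nc}).
\end{enumerate}
We do not obtain a complete classification of the periodic posets: a gap remains between the sufficient condition in (1) and the necessary conditions in (3).

Several of the ideas we use have earlier sources. Singularity confinement was introduced in~\cite{GRP}. Galashin and Pylyavskyy studied it, together with the Laurent property and a conserved superpotential, for a generalization of birational rowmotion~\cite{GP2}. Lemma~\ref{lem:val} is a standard type of argument in log Calabi--Yau geometry; compare~\cite{GHK}. Deducing periodicity from Laurentness and a tropical computation is familiar from $Y$-systems~\cite{FZ}. Lemma~\ref{lem:count} combines Halburd's method of counting zeros along singularity patterns~\cite{Ha} with averaging over a period, as in the classification of Zamolodchikov periodic quivers~\cite{GP1}. The triangular matrices in Section~\ref{sec:nc} are a form of Fox's free differential calculus.

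Section~\ref{sec:background} fixes notation. Section~\ref{sec:sing} describes the singularities on a graded poset. Section~\ref{sec:lift} contains the lifting theorem and its applications, Section~\ref{sec:obstruct} the obstructions, and Section~\ref{sec:nc} the noncommutative result.

\section{Rowmotion and gyration in the commutative realms}\label{sec:background}

This section recalls material from~\cite{EP,GR1,JR}.

\subsection{Toggles and rowmotion}

Let $P$ be a finite nonempty poset, and let $\widehat P=P\cup\{\hz,\ho\}$. For $v\in P$, write $L(v)$ and $U(v)$ for the sets of lower and upper covers of $v$ in $\widehat P$. \textbf{Combinatorial rowmotion} $\rho$ sends an antichain to the set of minimal elements outside the order ideal it generates.

\begin{defn}
For a labeling $x$ of $\widehat P$ with $x_{\hz}=1$ and $x_{\ho}=C$, put
\[
A_v=\sum_{u\in L(v)}x_u,\qquad B_v=\sum_{w\in U(v)}x_w^{-1}.
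\]
The \textbf{toggle} at $v\in P$ replaces $x_v$ by $A_v\,x_v^{-1}B_v^{-1}$. Toggling once at each element, from top to bottom, gives $\BOR$ over a field and $\NOR$ over a skew field with $C$ central.
\end{defn}

We work over $\cc$, and a statement about the order of $\BOR$ refers to generic $C$. The \textbf{down transfer} is $(\nabla x)_v=x_v/A_v$, and $\BAR=\nabla\circ\BOR\circ\nabla^{-1}$~\cite[\S3]{JR}.

For a nonzero Laurent polynomial $G$, let $G^{\trop}(\xi)$ be the maximum of $\langle m,\xi\rangle$ over the exponent vectors $m$ of $G$. Extend this to quotients by subtraction. Toggles tropicalize to the \textbf{piecewise-linear toggles}
\[
\xi_v\longmapsto \max_{u\in L(v)}\xi_u+\min_{w\in U(v)}\xi_w-\xi_v .
\]
On indicator functions of order filters, with $\xi_{\hz}=0$ and $\xi_{\ho}=1$, piecewise-linear rowmotion is conjugate to $\rho$. Hence $\BOR^N=\mathrm{id}$ implies $\rho^N=\mathrm{id}$.

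\subsection{Graded posets}

We call $P$ \textbf{graded} if all maximal chains of $\widehat P$ have the same number $h$ of edges. We number the ranks so that $\rk\hz=0$ and $\rk\ho=h$. The rescaling $x_v\mapsto c^{\rk v}x_v$ commutes with toggles and multiplies $C$ by $c^h$. For graded posets we therefore take $C=1$ unless stated otherwise.

\textbf{Gyration} toggles all ranks of one parity and then all ranks of the other. It is conjugate to rowmotion in each realm~\cite[\S4.3]{JR}. Its iterates are described by variables $x_v(t)$, for $t\equiv\rk v \pmod 2$, satisfying
\begin{equation}\label{eq:rec}
x_v(t-1)\,x_v(t+1)=A_v(t)/B_v(t).
\end{equation}
The $|P|$ variables at two consecutive times form a \textbf{chart}. Every chart freely generates the same field $\ff$ over $\cc$. Gyration acts on $\ff$ as the automorphism $\gamma:x_v(t)\mapsto x_v(t+2)$. Each time reversal $t\mapsto 2s-t$ is also an automorphism. When a chart is fixed we omit $t$.

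For $1\le k\le h$, \textbf{level} $k$ is the set of edges $u\lessdot v$ of $\widehat P$ with $\rk v=k$. In a given chart, let $W_k$ be the sum of $x_u/x_v$ over level $k$. For $k<h$ we have
\[
W_k=\sum_{\rk v=k}A_v/x_v,\qquad W_{k+1}=\sum_{\rk v=k}x_vB_v .
\]
The toggle at $v$ exchanges $A_v/x_v$ with $x_vB_v$, so toggling rank $k$ exchanges $W_k$ with $W_{k+1}$. Thus the set $\{W_1,\dots,W_h\}\subset\ff$ does not depend on the chart; compare~\cite{GR1}.

\section{Singularities on graded posets}\label{sec:sing}

In this section $P$ is any graded poset.

\subsection{Divisors and cancellation}

\begin{defn}
A \textbf{divisor} is a valuation $\nu$ of $\ff$ which, in some chart, is the multiplicity of an irreducible Laurent polynomial. Its \textbf{order vector} in an arbitrary chart is $n=(\nu(x_v))_{v\in P}$. We set $n_{\hz}=n_{\ho}=0$.
\end{defn}

Fix a divisor and a chart. For a nonzero Laurent polynomial $G$, let $\mu(G)$ be the least valuation of its terms, and let $\ini(G)$ be the sum of the terms attaining it. We say that $G$ \textbf{cancels} if $\nu(G)>\mu(G)$.

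\begin{lem}\label{lem:val}
There is an irreducible Laurent polynomial $F$ in the variables of the chart such that:
\begin{enumerate}
\item $G$ cancels if and only if $F$ divides $\ini(G)$;
\item if $F$ divides $\ini(G)$ exactly once, then $\nu(G)=\mu(G)+1$;
\item the pair $(n,F)$ determines $\nu$.
\end{enumerate}
\end{lem}

\begin{proof}
By~\eqref{eq:rec}, the form $\Omega=\bigwedge_v d\log x_v$ is independent of the chart up to sign. The valuation $\nu$ is the order of vanishing along a hypersurface $E$ in the torus of some chart, so $\Omega$ has neither a zero nor a pole along $E$.

Suppose $n\ne0$. Choose monomial coordinates $z_1,\dots,z_d$ in our chart with $\nu(z_1)=e>0$ and $\nu(z_j)=0$ for $j>1$. Let $Z\subseteq\{z_1=0\}$ be the center of $\nu$ on $\cc\times(\cc^*)^{d-1}$. Near a general point of $Z$ choose local coordinates $z_1,f_1,\dots,f_c,g_1,g_2,\dots$ such that $Z$ is defined by $z_1=f_1=\dots=f_c=0$. The form
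\[
\eta=d\log z_1\wedge\bigwedge_i d\log f_i\wedge\bigwedge_j dg_j
\]
has at most a simple pole along $E$, and $\Omega$ is a unit times $f_1\cdots f_c\,\eta$. Hence $\sum_i\nu(f_i)\le1$. If $c=0$, then $\nu$ is the order along $z_1=0$, where $\Omega$ has a pole. So $c=1$, $\nu(f_1)=1$, and $\eta$ does have a pole along $E$. We may take $f_1$ to be an irreducible Laurent polynomial $F(z_2,\dots,z_d)$.

The residue of $\eta$ is the restriction of $\pm\, d\log(z_1/F^e)\wedge\bigwedge_j dg_j$ to $E$. It is nonzero, so the restriction of $z_1/F^e$ to $E$ is transcendental over $\cc(Z)$. Now write $G=\sum_i z_1^iF^{j_i}H_i$, where the $H_i$ are Laurent polynomials in $z_2,\dots,z_d$ not divisible by $F$. Transcendence gives $\nu(G)=\min_i(ei+j_i)$, and all three claims follow.

If $n=0$, the same count without $z_1$ shows that the center of $\nu$ on the torus has codimension one. Then $\nu$ is the multiplicity of its equation $F$.
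\end{proof}

Every partial sum of $A_v$, $B_v$ or $W_k$ is squarefree, because the exponents of each variable in it differ by at most one. A cancellation in such a sum therefore raises the valuation by exactly one. Moreover, a sum of two or more distinct variables is irreducible. So if $A_v$ or $B_v$ cancels, its initial form equals $F$ up to a unit.

\begin{defn}
The \textbf{valuation} of an edge $u\lessdot v$ is $n_u-n_v$. If the edge lies in level $k$, its \textbf{slack} is $n_u-n_v-\mu(W_k)\ge0$, and it is \textbf{tight} if the slack is zero. Level $k$ is \textbf{marked} if $W_k$ cancels. Put
\[
\pi(v)=-n_v-\sum_{k\le\rk v}\mu(W_k).
\]
\end{defn}

Thus $\pi(\hz)=0$, and $\pi(v)-\pi(u)$ is the slack of $u\lessdot v$. In particular $\pi$ is order-preserving. On each rank it agrees with $-n$ up to a constant.

\begin{thm}\label{thm:confine}
Let $\nu$ be a divisor. The following hold in every chart.
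\begin{enumerate}
\item At most two levels are marked, and two marked levels are consecutive. The value $\pi(\ho)$ is at most the number of marked levels.
\item If $n\neq0$, some edge has negative valuation. Any level containing such an edge is marked, and its tight edges are exactly its negative edges, all of valuation $-1$.
\item Only finitely many divisors have $n\ne0$.
\end{enumerate}
Moreover, $\nu$ has order vector $0$ in arbitrarily early and arbitrarily late charts.
\end{thm}

\begin{proof}
Each $W_k$ is a Laurent polynomial in every chart, so $\nu(W_k)\ge0$. Hence $\mu(W_k)\ge-1$ if level $k$ is marked, and $\mu(W_k)\ge0$ otherwise. This gives the bound on $\pi(\ho)$. If level $k$ is marked then, up to a unit, $F$ involves only variables of ranks $k-1$ and $k$. Since $F$ is not a unit, (1) follows.

The valuations along a maximal chain of $\widehat P$ sum to zero. This gives (2), and it shows that there are finitely many possibilities for $n$. When $n\neq0$, the polynomial $F$ divides a partial sum of some $W_k$. So (3) follows from Lemma~\ref{lem:val}(3).

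Finally, suppose $n\ne0$ in all sufficiently late charts, or in all sufficiently early ones. Then two charts of the same parity give the same pair $(n,F)$, so $\nu$ is fixed by a nonzero power of $\gamma$. Its order vectors then form a periodic sequence. One of them is zero, a contradiction.
\end{proof}

\subsection{Singularity patterns}

\begin{defn}
A \textbf{pattern} is the sequence of order vectors of a divisor over a maximal run of consecutive charts in which they are nonzero. Let $\Sigma(P)\subset\zz^P\setminus\{0\}$ be the set of all vectors occurring in patterns.
\end{defn}

By Theorem~\ref{thm:confine}, every pattern is finite and so is $\Sigma(P)$. In the chart just before a pattern, \eqref{eq:rec} shows that $F$ is one of the sums $A_v$ or $B_v$. So there is at most one pattern for each such sum with two or more terms. It is computed from
\begin{equation}\label{eq:rule}
\begin{split}
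n_v(t+1)={}&\min_{u\in L(v)}n_u(t)+\max_{w\in U(v)}n_w(t)-n_v(t-1)\\
&+[A_v(t)\text{ cancels}]-[B_v(t)\text{ cancels}],
\end{split}
\end{equation}
where a bracket is $1$ if its condition holds and $0$ otherwise. Between cancellations, this says that $\pi:P\to\{0,1,2\}$ evolves by piecewise-linear toggles. When $\pi(\ho)=1$ these are combinatorial toggles.

\begin{remark}\label{rem:rule}
The cancellations we need can be read off from $n$. By Theorem~\ref{thm:confine}(2), $F$ divides the sum of $x_u/x_v$ over the negative edges of a level.
\begin{itemize}
\item Suppose these edges form a path of length two with ends $a,b$. Then $F=x_a+x_b$. A sum $A_v$ or $B_v$ cancels exactly when its initial form is $x_a+x_b$ or $x_a^{-1}+x_b^{-1}$.
\item Suppose they do not form a complete bipartite graph. Then their sum is a bilinear form of rank at least two, hence irreducible. No $A_v$ or $B_v$ in the chart cancels.
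\end{itemize}
\end{remark}

\section{Lifting periodicity to the birational realm}\label{sec:lift}

\subsection{The lifting theorem}

\begin{thm}\label{thm:lift}
Let $P$ be a graded poset. Suppose there is $c\in\rr^P$ with $\langle c,n\rangle>0$ for all $n\in\Sigma(P)$. Then $\BOR$ has the same order as combinatorial rowmotion.
\end{thm}

\begin{proof}
Fix a chart, and let $N$ be the order of $\rho$. It suffices to show $\gamma^N=\mathrm{id}$.

Let $\Gamma$ be piecewise-linear gyration on $\rr^{\widehat P}$. Then $\Gamma^N$ fixes the indicator function of every order filter. If $\beta$ is constant on ranks, then so is $\Gamma\beta$, and $\Gamma(\xi+\beta)=\Gamma\xi+\Gamma\beta$ for all $\xi$. Let $v\in P$ have rank $k$, and let $e_v$ be its indicator function. Adding $v$ to the filter $\{\rk>k\}$ gives a filter, and so does removing $v$ from the filter $\{\rk\ge k\}$. It follows that
\begin{equation}\label{eq:unit}
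\Gamma^N(e_v)=e_v,\qquad \Gamma^N(-e_v)=-e_v .
\end{equation}

Since $\Sigma(P)$ is finite, the vectors $c$ satisfying the hypothesis form a nonempty open cone. Let $c$ be any integer point of it. Every divisor is nonnegative on the monomial $x^c$, so $x^c$ is a Laurent polynomial in every chart. In particular $G=\gamma^N(x^c)$ is a Laurent polynomial in our chart. By~\eqref{eq:unit}, $G^{\trop}(e_v)=c_v$ and $G^{\trop}(-e_v)=-c_v$. That is, the largest and the smallest exponent of $x_v$ in $G$ both equal $c_v$. So $G$ is a constant multiple of $x^c$.

These vectors $c$ span $\rr^P$, so $\gamma^N(x_v)=\lambda_vx_v$ for constants $\lambda_v$. But $\gamma$ fixes $\sum_kW_k=\sum_{u\lessdot v}x_u/x_v$, whose terms are distinct monomials. Hence $\lambda_u=\lambda_v$ along every edge of $\widehat P$. As $\lambda_{\hz}=1$, all $\lambda_v$ equal $1$.
\end{proof}

The hypothesis is a Laurent phenomenon. It holds if and only if there are $|P|$ multiplicatively independent monomials all of whose iterates are Laurent polynomials. We have just seen one direction. For the other, take $c$ to be the sum of their exponent vectors. In the applications below we always use
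\begin{equation}\label{eq:c}
c_v=\rk v-h.
\end{equation}

\subsection{Minuscule posets}

\begin{defn}
A pair $\{a,b\}\subset P$ is \textbf{balanced of length} $s\ge1$ if there are elements $v_s\lessdot\dots\lessdot v_1$ and $w_1\lessdot\dots\lessdot w_s$ of $P$ such that:
\begin{itemize}
\item $w_1$ is the only $w\in P$ with $L(w)=\{a,b\}$;
\item for $j<s$, $w_{j+1}$ is the only $w\in P$ with $L(w)=\{w_j\}$;
\item no $w\in P$ has $L(w)=\{w_s\}$;
\item the same three conditions hold for the $v_j$, with $U$ in place of $L$.
\end{itemize}
\end{defn}

\begin{lem}\label{lem:balanced}
Let $\{a,b\}$ be balanced of length $s$, and count time from the start of the pattern of $x_a+x_b$. The only nonzero entries of that pattern are
\[
n_{w_j}(t)=1,\quad n_{v_j}(t)=-1\qquad(t=j,\,j+2,\,\dots,\,2s-j).
\]
In particular, the vector~\eqref{eq:c} pairs positively with every vector of the pattern.
\end{lem}

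\begin{proof}
We check~\eqref{eq:rule} by induction on $t$. While $n_{w_1}=1$, Remark~\ref{rem:rule} gives $F=x_a+x_b$. So $A_{w_1}$ and $B_{v_1}$ cancel at times $0,2,\dots,2s$, and no other $A_v$ or $B_v$ does. At $w_j$, equation~\eqref{eq:rule} is then the identity
\begin{multline*}
[j-1\le t\le 2s-j-1]=[j-1\le t\le 2s-j+1]\\
+[j+1\le t\le 2s-j-1]-[j+1\le t\le 2s-j+1]
\end{multline*}
for $t\equiv j-1\pmod 2$. When $j=1$, the first term on the right comes from the cancellation. The computation at $v_j$ is dual. At $a$ and $b$, the contributions of $v_1$ and $w_1$ sum to zero. Any other element covering some $w_j$ has a second lower cover with entry $0$, so it is unaffected, and dually for the $v_j$. The last claim holds because $\rk w_j>\rk v_j$.
\end{proof}

In a minuscule poset, every set $L(v)$ or $U(v)$ with more than one element is a balanced pair. This follows from the $d$-completeness of the poset and of its dual~\cite{Pr}, and it is also visible in the Hasse diagrams. Rush and Shi proved that $\rho$ has order $h$ on these posets~\cite{RS}. Theorem~\ref{thm:lift} therefore gives the following known result with no case analysis of the dynamics.

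\begin{cor}[\cite{GR2,Ok}]
On every minuscule poset, $\BOR$ has order $h$.
\end{cor}

\subsection{Two new periodic posets}

Write $ij$ for $(i,j)\in\zz^2$. Let $S_{12}$ and $S_{21}$ be the following sets, ordered componentwise.
\[
S_{12}=\begin{matrix}
11&12&13&14&15\\
&&23&24&25\\
&&&34&35\\
&&&44&45
\end{matrix}
\qquad\qquad
S_{21}=\begin{matrix}
11&12&13&14&15&16&&\\
&&&24&25&26&&\\
&&&&35&36&37&\\
&&&&45&46&47&48\\
&&&&55&56&57&58\\
&&&&&&&68
\end{matrix}
\]
They are principal order ideals in the minuscule posets of types $E_6$ and $E_7$. Both are graded, with $h=9$ and $h=14$.

\begin{thm}\label{thm:new}
$\BOR$ has order $9$ on $S_{12}$ and order $14$ on $S_{21}$.
\end{thm}

\begin{proof}
All sets $L(v)$ and $U(v)$ have at most two elements. In $S_{12}$, the pairs $\{14,23\}$, $\{15,24\}$, $\{35,44\}$ are balanced of lengths $3,1,1$. The only other pair that occurs is $\{25,34\}$. In $S_{21}$, the pairs $\{15,24\}$, $\{26,35\}$, $\{48,57\}$ are balanced of lengths $4,2,2$, and $\{16,25\}$, $\{36,45\}$, $\{46,55\}$, $\{47,56\}$ are balanced of length $1$. The only other pair is $\{37,46\}$.

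We compute the two remaining patterns from~\eqref{eq:rule} and Remark~\ref{rem:rule}. The tables list the elements with entry $+1$ or $-1$ and the sums that cancel. All other entries are zero.
\[
\begin{array}[t]{c|c|l|l}
\multicolumn{4}{c}{S_{12}}\\
t&+1&-1&\text{cancel}\\\hline
0&&&A_{35},B_{24}\\
1&35&24&\\
2&&23&A_{35},B_{24}\\
3&&24&\\
4&&25,34&\\
5&&15,35,44&A_{45},B_{34}\\
6&&25,34&
\end{array}
\qquad
\begin{array}[t]{c|c|l|l}
\multicolumn{4}{c}{S_{21}}\\
t&+1&-1&\text{cancel}\\\hline
0&&&A_{47},B_{36}\\
1&47&36&\\
2&48&26&A_{47},B_{36}\\
3&47&16,36&\\
4&&26&A_{47},B_{36}\\
5&&36&\\
6&&37,46&\\
7&&47,56&\\
8&&48,55,57&A_{58},B_{47}\\
9&&47,56&
\end{array}
\]
For $S_{12}$, the charts at times $(4,5)$ and $(5,6)$ have the same $n$ and the same $F$. By Lemma~\ref{lem:val}(3), the divisor is invariant under time reversal about $t=5$, so the rest of the pattern is a mirror image. The same holds for $S_{21}$ about $t=8$.

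The vector~\eqref{eq:c} is negative and increases with rank. In each row, any entry $+1$ is accompanied by an entry $-1$ of lower rank. So every nonzero row pairs positively with $c$. Together with Lemma~\ref{lem:balanced}, this verifies the hypothesis of Theorem~\ref{thm:lift}.

It remains to find the order of $\rho$. In a graded poset, the empty antichain and the ranks form an orbit of size $h$. The poset $S_{12}$ has $21$ antichains, and its other orbits are
\begin{gather*}
\big(14,\ \{15,23\},\ 24,\ \{15,34\},\ \{25,44\},\ 35,\ 44,\ 15,\ 23\big),\\
\big(25,\ 34,\ \{15,44\}\big).
\end{gather*}
The poset $S_{21}$ has $44$ antichains, and its other orbits are
\begin{align*}
&\big(15,\ \{16,24\},\ 25,\ \{16,35\},\ \{26,45\},\ \{36,55\},\ \{37,46\},\\
&\qquad\{47,55\},\ \{48,56\},\ 57,\ 48,\ 55,\ 16,\ 24\big),\\
&\big(26,\ 35,\ \{16,45\},\ \{26,55\},\ 36,\ \{37,45\},\ \{46,55\},\\
&\qquad\{37,56\},\ 47,\ \{48,55\},\ 56,\ 37,\ 45,\ \{16,55\}\big),\\
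&\big(46,\ \{37,55\}\big).
\end{align*}
The orbit sizes are $9,9,3$ and $14,14,14,2$.
\end{proof}

Hopkins's heuristic~\cite{Ho2} predicts that such posets have product formulas, and they do. Let $\Omega_P(m)$ be the number of order-preserving maps $P\to\{0,\dots,m\}$.

\begin{prop}
We have
\[
\Omega_{S_{12}}(m)=\binom{m+8}{8}\prod_{j=3}^{6}\frac{m+j}{j},\qquad
\Omega_{S_{21}}(m)=\binom{m+13}{13}\,\frac{m+7}{7}\prod_{j=4}^{10}\frac{m+j}{j}.
\]
\end{prop}

\begin{proof}
For graded $P$, the polynomial $\Omega_P$ has degree $|P|$, vanishes at $-1,\dots,1-h$, and satisfies $\Omega_P(-h-m)=(-1)^{|P|}\Omega_P(m)$. Its leading coefficient is the number of linear extensions divided by $|P|!$ \cite[\S3.15]{St}. In our two cases, $\Omega_P(m)/\binom{m+h-1}{h-1}$ is therefore an even polynomial in $m+h/2$, of degree $4$ and $8$ respectively. It is determined by its leading coefficient together with its values for $0\le m\le1$ and $0\le m\le3$ respectively.

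A direct count shows that $S_{12}$ has $33$ linear extensions and values $1,21$. For $S_{21}$ there are $1938$ linear extensions, and the values are $1$, $44$,
\[
115+420+356=891,\qquad 544+2903+5097+2896=11440,
\]
where the maps are sorted by their value at the element $46$. The stated products have the same symmetry and match these data.
\end{proof}

\begin{remark}
The poset $S_{12}$ appears in Miura's work on mirror symmetry, where it describes a Schubert variety in the Cayley plane~\cite{Mi}. The numbers $(12,9,21)$ and $(21,14,44)$ above are the values at $a=6$ of $(2a,\frac32a,3a+3)$ and $(3a+3,2a+2,6a+8)$. The values at $a=8$ belong to the minuscule posets of types $E_6$ and $E_7$. This suggests viewing the new posets as sextonionic analogues of those two, in the sense of Landsberg and Manivel~\cite{LM}.
\end{remark}

\section{Obstructions to birational periodicity}\label{sec:obstruct}

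\subsection{The local structure of a periodic poset}

\begin{defn}
Two elements of $P$ are \textbf{lower twins} if they have the same lower covers, and \textbf{upper twins} if they have the same upper covers. The \textbf{classes} of $L(w)$ are its classes of upper twins. The classes of $U(u)$ are its classes of lower twins.

The set $L(w)$ is a \textbf{diamond} if it has two elements and equals $U(v)$ for some $v\in P$. It is \textbf{flexible} if it is a diamond or consists of two lower twins. The definitions for $U(u)$ are dual.
\end{defn}

\begin{thm}\label{thm:obstruct}
Let $P$ be a connected finite poset on which $\BOR$ has finite order. Then the following hold.
\begin{enumerate}
\item[(a)] $P$ is graded.
\item[(b)] For $v\in P$, each of $L(v)$ and $U(v)$ has at most two classes. Thus the cover graph between two consecutive ranks of $P$ becomes a disjoint union of paths and cycles when vertices with the same neighbors are merged.
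\item[(c)] If $u\lessdot w$ in $P$ and both $U(u)$ and $L(w)$ have more than one class, then one of these two sets is flexible.
\item[(d)] Each cycle in \textup{(b)} has a vertex whose set of neighbors, before merging, is a diamond.
\end{enumerate}
\end{thm}

\begin{cor}
Let $P$ be a lattice with a Boolean sublattice of rank three whose cover relations are cover relations of $P$. Then $\BOR$ has infinite order. In particular, this holds for every distributive lattice of order dimension at least three.
\end{cor}

\begin{proof}
Suppose the order is finite. The atoms and coatoms of the sublattice form a cycle as in (b). The only common lower cover of two of these atoms is their meet, which is also covered by the third atom. So no two atoms form a diamond, and dually for coatoms. This contradicts (d). A distributive lattice of dimension at least three is the lattice of order ideals of a poset with a three-element antichain, so it has such a sublattice.
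\end{proof}

For the rest of this section, $P$ is connected and $\BOR^N=\mathrm{id}$.

\subsection{Gradedness}

\begin{proof}[Proof of Theorem~\ref{thm:obstruct}(a)]
Take $C>1$. The function $W=\sum_{u\lessdot v}x_u/x_v$ is strictly convex and proper in the variables $\log x_v$, so it has a minimum on positive labelings. There $A_v/x_v=x_vB_v$ for all $v$. Call this number $a_v$. The minimum is thus fixed by every toggle, and the numbers $y_{uv}=x_u/x_v$ form a positive flow from $\hz$ to $\ho$. Write this flow as a combination of all the maximal chains $K$ of $\widehat P$, with weights $p_K>0$.

In logarithmic coordinates, the derivative $\delta\mapsto\delta'$ of $\BOR$ at the fixed point is given by
\[
a_v(\delta_v+\delta'_v)=\sum_{u\lessdot v}y_{uv}\delta_u+\sum_{w\gtrdot v}y_{vw}\delta'_w ,
\]
where $\delta$ and $\delta'$ vanish at $\hz$ and $\ho$. Hence $e^{2i\theta}$ is an eigenvalue exactly when the Hermitian form
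\[
H_\theta(\delta)=\sum_Kp_K\Big(2\cos\theta\sum_{v\in K}|\delta_v|^2-2\operatorname{Re}\sum_{u\lessdot v\text{ in }K}e^{i\theta}\,\overline{\delta_u}\,\delta_v\Big)
\]
is degenerate. This can happen only when $\theta$ is a multiple of $\pi/N$. (In this proof $\pi$ is the usual constant.)

On a chain with $\ell$ edges, substitute $e^{-ij\theta}s_j$ for the value of $\delta$ at the $j$th element. The form in parentheses is then seen to have least eigenvalue $2\cos\theta-2\cos(\pi/\ell)$. This eigenvalue is simple, with eigenvector $s_j=\sin(j\pi/\ell)$. Let $h$ be the largest $\ell$. Then every summand of $H_{\pi/h}$ is positive semidefinite.

We claim that $H_{\pi/h}$ is degenerate for large $C$. Let $r(v)$ be the greatest number of edges in a chain from $\hz$ to $v$, and put $\varepsilon=C^{-1/h}$. The labeling $x_v=\varepsilon^{-r(v)}$ shows that $\min W=O(\varepsilon)$, so every $y_{uv}$ is $O(\varepsilon)$. The product of the $y_{uv}$ along any maximal chain is $\varepsilon^h$. So on a longest chain each $y_{uv}$ has exact order $\varepsilon$, while each shorter chain has an edge with $y_{uv}=o(\varepsilon)$. The longest chains therefore carry all but a vanishing fraction of the weight.

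Choose $\theta_1\in(\pi/h,\pi)$ so that $(\pi/h,\theta_1]$ contains no multiple of $\pi/N$. For large $C$, the form $H_{\theta_1}$ is negative on the vector $\delta_v=e^{-ir(v)\theta_1}\sin(r(v)\pi/h)$. Hence $H_\theta$ is degenerate for some $\theta\in[\pi/h,\theta_1]$, which must be $\pi/h$. This proves the claim.

A nonzero null vector of $H_{\pi/h}$ is a null vector of every summand. It vanishes on each shorter chain. On the elements of $P$ in a longest chain, it vanishes everywhere or nowhere. Since $P$ is connected, it vanishes nowhere on $P$. So there are no shorter chains.
\end{proof}

\subsection{Counting cancellations}

We may now use Section~\ref{sec:sing}, and $\gamma^N=\mathrm{id}$. A cancellation of $A_w(t)$ is \textbf{proper} if the terms of $\ini(A_w)$ come from more than one class of $L(w)$, and likewise for $B_u(t)$. The \textbf{gap} at time $t$ of a class $T$ of $L(w)$, or of a class $T$ of $U(u)$, is
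\[
\max_{L(w)}\pi-\max_T\pi\qquad\text{or}\qquad\min_T\pi-\min_{U(u)}\pi
\]
respectively, except that we set the gap to $0$ when the sum $A_w(t)$ or $B_u(t)$ cancels.

Fix one chart. Give each irreducible Laurent polynomial $G$ of that chart, taken up to units, the weight $\omega(G)=\int G^{\trop}$, where the integral is over the unit sphere of $\rr^P$. This is a positive multiple of the mean width of the Newton polytope of $G$, so $\omega(G)>0$. We form sums over the corresponding divisors $\nu_G$, with weights $\omega(G)$, and over all times modulo $2N$. Only finitely many $G$ will contribute.

Let $e^-(w)$ and $e^+(u)$ be the weighted numbers of proper cancellations of $A_w$ and $B_u$. Let $g^-(w,T)$ and $g^+(u,T)$ be the weighted sums of the gaps of $T$.

\begin{lem}\label{lem:count}
If $L(w)$ has more than one class, then $e^-(w)>g^-(w,T)$ for each class $T$. Dually, $e^+(u)>g^+(u,T)$ if $U(u)$ has more than one class.
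\end{lem}

\begin{proof}
Let $\phi(t)=\sum_{u\in T}x_u(t)\big/A_w(t)$, and let $\Phi$ be the product of the $\phi(t)$ over a period. In a chart containing time $t$, the function $\phi(t)^{\trop}$ is nonpositive and not identically zero. Piecewise-linear toggles are homeomorphisms, so the same holds in the fixed chart. Monomials contribute nothing to the integral, so
\[
\sum_G\omega(G)\,\nu_G(\Phi)=\int\Phi^{\trop}<0 .
\]
At a proper cancellation, $\nu(\phi(t))\ge-1$. If $A_w(t)$ does not cancel, then $\nu(\phi(t))$ is at least the gap of $T$. At any other cancellation, the terms of $\ini(A_w)$ lie all inside $T$ or all outside $T$. In both cases the numerator has valuation at least $\mu(A_w)+1$, so $\nu(\phi(t))\ge0$. The displayed sum is therefore at least $g^-(w,T)-e^-(w)$.
\end{proof}

To apply the lemma we show that every proper cancellation produces gaps nearby. The next statement has an evident dual.

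\begin{lem}\label{lem:kinds}
Suppose $A_w(t)$ cancels properly. Let $S=L(w)$, of rank $k$. Then one of the following occurs.
\begin{enumerate}
\item[(I)] In one of the two charts containing time $t$, the only marked level is $k+1$.
\item[(II)] In one of these charts, levels $k$ and $k+1$ are marked. Either $S$ is a diamond, or $S$ consists of two lower twins and $\pi$ equals $0$ on $S$, equals $1$ on the other elements of rank $k$, and equals $2$ on their upper covers.
\item[(III)] In both charts the only marked level is $k$. The set $S$ consists of two lower twins. In both charts $\pi$ equals $0$ on $S\cup\{w\}$ and $1$ on the other elements of rank $k$.
\end{enumerate}
In cases \textup{(I)} and \textup{(II)}, the tight edges of level $k+1$ in that chart are $S\times M$, where $M$ is nonempty and $L(w')=S$ for all $w'\in M$.
\end{lem}

\begin{proof}
In both charts $F=\sum_{u\in S_0}x_u$, where $S_0$ is the subset of $S$ on which $\pi$ is largest. So only levels $k$ and $k+1$ can be marked. If level $k+1$ is marked, then $F$ divides the coefficient of each $x_v^{-1}$ in $\ini(W_{k+1})$, so the tight edges are $S_0\times M$ for some $M$. Similarly, if level $k$ is marked, then $F$ divides sums of reciprocals of variables. This forces $|S_0|=2$, and the tight edges are $M'\times S_0$ for some $M'$. Let $\sigma=1$ if level $k$ is marked and $\sigma=0$ otherwise.

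Suppose level $k+1$ is marked in one of the charts, and work in that chart. Then $\pi(\ho)\le\sigma+1$. Let $u\notin S_0$ have rank $k$. It has no tight edge above it, and none below it if $\sigma=1$, so $\pi(u)=\sigma$. Since the cancellation is proper, some edge above $S_0$ is not tight, so $\pi\le\sigma$ on $S_0$. Hence $\pi$ attains its minimum over rank $k$ on $S_0$. It follows that $S_0=S$. It also follows that all edges below an element $w'\in M$ are tight, so $L(w')=S$.

If $\sigma=0$ we have (I). Let $\sigma=1$. If $\pi=1$ on $S$, then $\pi=1$ on rank $k$ and on $M'$. Any $v\in M'$ then lies in $P$ and has only tight edges above it, so $U(v)=S$ is a diamond. If $\pi=0$ on $S$, then all edges below $S$ are tight, and we have the second alternative of (II).

Now suppose level $k+1$ is unmarked in both charts. In either chart,
\[
\nu(A_w/x_w)>\mu(W_{k+1})=\nu(W_{k+1}).
\]
In the other chart the functions $A_w/x_w$ and $W_{k+1}$ become $x_wB_w$ and $W_{k+2}$, and neither of these cancels. So there every edge above $w$ has positive slack. Thus $\pi(w)<\pi(\ho)\le\sigma$ in both charts, which gives $\sigma=1$ and $\pi(w)=0$. Then $\pi$ vanishes below $w$, so $S_0=S$ and all edges below $S$ are tight. This is (III).
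\end{proof}

Assign to each proper cancellation a kind, I, II or III, and call the chart or charts named in the lemma its \textbf{witnesses}. If there is a choice, make it periodically in $t$. A \textbf{witness time} is the time $s=t\pm1$ at which rank $k+1$ appears in a witness.

At a witness time $s$, no $A_u(s)$ or $B_u(s)$ with $\rk u=k$ cancels, because $F$ involves only rank $k$. Toggling rank $k$ from time $s-1$ to time $s+1$ therefore exchanges $\mu(W_k)$ with $\mu(W_{k+1})$, as well as $W_k$ with $W_{k+1}$. So it exchanges the marks on levels $k$ and $k+1$. We conclude:
\begin{equation}\label{eq:share}
\parbox{0.85\textwidth}{\emph{Two cancellations of $A_w$ can share a witness time only if both have kind \textup{II}, or one has kind \textup{I} and the other has kind \textup{III}.}}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:obstruct}(c)]
Let $u\lessdot w$, where $U(u)$ and $L(w)$ each have more than one class. Suppose $L(w)$ is not flexible. Then all proper cancellations of $A_w$ have kind I, and their witness times are distinct by~\eqref{eq:share}. At each of these times, every class $T$ of $U(u)$ other than that of $w$ has positive gap. Lemma~\ref{lem:count} gives
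\begin{equation}\label{eq:stiff}
e^+(u)>g^+(u,T)\ge e^-(w).
\end{equation}
Dually, $e^-(w)>e^+(u)$ if $U(u)$ is not flexible. These cannot both hold.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstruct}(b)]
By duality it suffices to rule out a set $U(u)$ with at least three classes. Such a set is not flexible. For at most one of its classes do the lower covers form a single class. So we can choose $w_0,w_1,w_2$ in distinct classes $T_0,T_1,T_2$ of $U(u)$, such that $L(w_1)$ and $L(w_2)$ each have more than one class. By (c) and the dual of~\eqref{eq:stiff}, for $j=1,2$ the set $L(w_j)=\{u,u_j\}$ is flexible and $e^-(w_j)>e^+(u)$. In the same way, $L(w_0)$ is either $\{u\}$ or a pair $\{u,u_0\}$. The elements $u_j$ are distinct. We reach a contradiction by proving
\begin{equation}\label{eq:goal}
2e^+(u)>e^-(w_1)+e^-(w_2).
\end{equation}

At a witness time for $w_1$, Lemma~\ref{lem:kinds} shows that $T_1$ has gap $0$ and $T_2$ has positive gap. The reverse holds for $w_2$. So $w_1$ and $w_2$ have no witness time in common.

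Suppose first that $L(w_0)\neq\{u\}$, or that neither $A_{w_1}$ nor $A_{w_2}$ has a cancellation of kind III. Then $T_0$ has positive gap at every witness time for $w_1$ or $w_2$. Each such time serves at most two cancellations. Hence $2g^+(u,T_0)\ge e^-(w_1)+e^-(w_2)$, and~\eqref{eq:goal} follows from Lemma~\ref{lem:count}.

Otherwise kind III occurs, say for $w_1$, so $u_1$ is a lower twin of $u$. Then $\{u,u_2\}$ is not a diamond. As it is flexible, $u_2$ is also a lower twin of $u$, and so $\{u,u_1\}$ is not a diamond either. Consider twice the gap of $T_0$ plus the gaps of $T_1$ and $T_2$. By Lemma~\ref{lem:kinds}, this quantity is at least
\begin{itemize}
\item $3$ at a witness time of kind I,
\item $4$ at a witness time of kind II,
\item $1$ at each of the two witness times of a cancellation of kind III.
\end{itemize}
By~\eqref{eq:share} we can allot $2$ to every proper cancellation of $A_{w_1}$ or $A_{w_2}$. Lemma~\ref{lem:count} now gives
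\[
4e^+(u)>2g^+(u,T_0)+g^+(u,T_1)+g^+(u,T_2)\ge2e^-(w_1)+2e^-(w_2),
\]
which is~\eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstruct}(d)]
Suppose a cycle has no such vertex. It has length at least six, since twins have been merged. Choose one representative of each of its vertices, and add the inequalities of Lemma~\ref{lem:count} for both classes at every representative. The total of the gaps is then less than twice the total number of proper cancellations. We contradict this by assigning two positive gaps to each proper cancellation, with no gap used twice.

Consider a proper cancellation of $A_w(t)$; the dual case is the same. If it has kind I, take the two neighbors $u$ of $w$ on the cycle. For each, use the gap at the witness time of the class of $U(u)$ that does not contain $w$.

Otherwise $L(w)=\{u,u'\}$, and $\pi$ is $0$ on this set and $1$ on the rest of its rank. Let $w'$ be the other neighbor of $u$ on the cycle. The sum $A_{w'}(t)$ does not cancel, since its initial form involves neither $x_u$ nor $x_{u'}$. So the class $\{u\}$ of $L(w')$ has gap $1$ at time $t$. Use this gap and the corresponding one for $u'$.

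Gaps of the first sort are distinct by~\eqref{eq:share}, and a gap of the second sort determines its cancellation. If a gap in some rank at time $t$ is of the second sort, then $F$ involves that rank in both charts containing $t$. If it is of the first sort, then in one of these charts $F$ involves only an adjacent rank. So no gap is of both sorts.
\end{proof}

\section{Noncommutative periodicity and homomesy}\label{sec:nc}

Periodicity and homomesy are usually proved separately. In the noncommutative realm the first implies the second. Since $\NOR$ restricts to $\BOR$, Theorem~\ref{thm:obstruct}(a) shows that for connected posets we lose nothing by assuming $P$ is graded.

\begin{thm}\label{thm:nc}
Let $P$ be graded, and suppose $\NOR^N$ is the identity over the real quaternions, with $C=1$, wherever it is defined. Then there is a constant $\lambda>0$ such that, in the commutative realm and for every $C$,
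\[
\prod_{t=0}^{N-1}\prod_{v\in P}(\BAR^t x)_v=\lambda\,C^{N|P|/h}.
\]
In particular, the antichains in every orbit of $\rho$ have average cardinality $|P|/h$.
\end{thm}

\begin{proof}
The quaternions are a real form of the algebra of $2\times2$ complex matrices, so they are Zariski dense in it. Hence $\NOR^N$ fixes every matrix labeling on which it is defined. This includes all labelings
\[
x_v=\begin{pmatrix}f_v&\xi_v\\0&g_v\end{pmatrix},\qquad f_v,g_v>0 .
\]
The diagonal parts $f$ and $g$ evolve by birational toggles. For fixed $f$ and $g$, the toggle at $v$ acts linearly on $\xi$ and changes only $\xi_v$. Its determinant is the coefficient of $\xi_v$ in the corner entry of $A_vx_v^{-1}B_v^{-1}$, namely
\[
-\frac{A_v(f)}{f_v\,g_v\,B_v(g)}=-\frac{(\nabla g)_v}{(\nabla f)_v}\cdot\frac{g_v'}{g_v},
\]
where $g'_v$ is the toggled value. When rowmotion reaches $v$, no element below $v$ has yet been toggled. So $\nabla f$ and $\nabla g$ may be evaluated at the start of that application of rowmotion.

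The product of these determinants over $N$ applications is $1$, and the factors $g'_v/g_v$ telescope to $1$. Therefore the positive function
\[
\Xi(f)=\prod_{t=0}^{N-1}\prod_{v\in P}(\nabla\BOR^tf)_v
\]
satisfies $\Xi(f)=\Xi(g)$ for all $f$ and $g$. Call its value $\lambda$.

The rescaling $f_v\mapsto c^{\rk v}f_v$ changes $C$ from $1$ to $c^h$ and multiplies each $(\nabla f)_v$ by $c$. This gives the stated identity. Note that $h$ divides $N$, because the empty antichain has an orbit of size $h$. Tropicalizing and restricting to antichains gives the last claim.
\end{proof}

Grinberg and Roby showed by an example that birational periodicity need not survive in the noncommutative realm~\cite{GR3}. Theorem~\ref{thm:nc} shows that it fails even for slight modifications of a rectangle.

\begin{cor}
Let $P$ be obtained by placing a chain of $j\ge1$ elements above $[a]\times[b]$, where $a,b\ge2$ and $(a,b)\ne(2,2)$. Then $\BOR$ has finite order, but NOR-motion and NAR-motion have infinite order over the quaternions.
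\end{cor}

\begin{proof}
Rectangles are periodic~\cite{GR2}, and adjoining a greatest element to a graded poset preserves finiteness of the order of $\BOR$~\cite{GR1}. The rectangle has an orbit of $\rho$ that avoids the empty antichain, and this remains an orbit in $P$. Its average cardinality is $ab/(a+b)$~\cite{PR}. This differs from $|P|/h=(ab+j)/(a+b+j)$, because $ab\ne a+b$.
\end{proof}

The orbits listed in the proof of Theorem~\ref{thm:new} all have average cardinality $|P|/h$, so $S_{12}$ and $S_{21}$ pass the test of Theorem~\ref{thm:nc}. We have not determined whether NOR-motion is periodic on them. We also do not know whether a finite order of $\BOR$ must always equal the order of $\rho$, without the hypothesis of Theorem~\ref{thm:lift}.

\end{document}
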